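\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bs}{\mathbf s}
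\newcommand{\bt}{\mathbf t}
\newcommand{\tv}{\tilde{\mathbf v}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Robust Satisfiability of Promise CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust algorithm for a promise CSP (PCSP) has loss $f$ if it violates at most an $f(\eps)$ fraction of the constraints of a $(1-\eps)$-satisfiable instance. We close three quantitative gaps in the work of Brakensiek, Ciardo, Guruswami, Potechin, and \v{Z}ivn\'y (SODA 2026).
\begin{itemize}
\item Boolean PCSPs with Alternating Threshold polymorphisms have loss $O(1/\log(1/\eps))$. This matches their lower bound under the Unique Games Conjecture (UGC).
\item Their separable PCSPs, which include those with Plurality polymorphisms, have loss $O(\sqrt\eps)$. This removes a logarithmic factor and is optimal under the UGC.
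\item Our main result determines the worst-case cost of adding equality constraints. They showed, assuming the UGC, that loss $f(\eps)$ becomes $O(f(\eps^{1/6}))$. We prove unconditionally that it becomes $O(\inf_\alpha(f(\alpha)+\sqrt{\eps/\alpha}))$, which improves the exponent $1/6$ to $1/3$. We also prove a matching lower bound. In particular, there is a PCSP with loss $O(\eps)$ whose optimal loss with equality is $\Theta(\eps^{1/3})$ under the UGC. Hence the promise version of a question of Barto and Kozik has a negative answer.
\end{itemize}
\end{abstract}

\section{Introduction}

An algorithm for a constraint satisfaction problem (CSP) is \emph{robust} if it finds almost satisfying assignments to almost satisfiable instances. Zwick~\cite{Zwi98} introduced this notion, and Barto and Kozik~\cite{BK16} showed that every CSP of bounded width has such an algorithm. No other CSP does unless $\mathrm P=\mathrm{NP}$~\cite{DK13}. A finer question concerns the \emph{loss}: the fraction $f(\eps)$ of constraints that the algorithm violates when the optimum violates an $\eps$ fraction.

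In a \emph{promise} CSP, each constraint has a strong and a weak form. The optimum is measured with the strong forms and the algorithm's output with the weak forms. Brakensiek, Guruswami, and Sandeep~\cite{BGS25} began the study of robust algorithms in this setting, treating Boolean templates with Majority or Alternating Threshold ($\AT$) polymorphisms.

Our starting point is the subsequent paper of Brakensiek, Ciardo, Guruswami, Potechin, and \v{Z}ivn\'y~\cite{BCGPZ26}. It obtains the optimal loss for Majority, and comes within a factor of $\log\log(1/\eps)$ for $\AT$ and $\log(1/\eps)$ for Plurality. It also shows, under the UGC, that robustness survives the addition of equality constraints. The last result matters because the gadget reductions of the algebraic theory of PCSPs~\cite{BBKO21} use equalities. In an almost satisfiable instance some equalities may be false, so one cannot remove them by merging variables. In a different direction, Proen\c{c}a, Encz, and Mastrolilli~\cite{PEM26} have since determined how the loss depends on the arity for Majority-closed Boolean linear constraints. Our templates are fixed throughout.

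\subsection{Our Results}

We call a loss \emph{optimal} if, under the UGC, it is NP-hard to improve it by more than a constant factor. A proof of the UGC has recently been announced~\cite{Ope26}. We do not rely on it, and we state the hypothesis wherever it is needed.

\paragraph{Alternating Threshold.}
The algorithm of~\cite{BGS25} has loss $O(\log\log(1/\eps)/\log(1/\eps))$. The lower bound of~\cite[Theorem 1.1]{BCGPZ26}, for \textsc{1-in-3-SAT} vs \textsc{NAE-SAT} with negations and constants, is $\Omega(1/\log(1/\eps))$. We match the lower bound.

\begin{theorem}[AT robustness, informal]\label{thm:at-intro}
Every Boolean PCSP with $\AT$ polymorphisms of all odd arities has loss $O(1/\log(1/\eps))$.
\end{theorem}

\paragraph{Plurality and Separable Templates.}
For these templates the loss in~\cite[Theorem 5.3]{BCGPZ26} is $O(\sqrt\eps\log(1/\eps))$. The class contains \textsc{Max-Cut}, so the following bound is optimal~\cite{KKMO07,MOO10}.

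\begin{theorem}[Separable robustness, informal]\label{thm:sep-intro}
Every PCSP that is separable for a conservative rounding map has loss $O(\sqrt\eps)$. This includes every PCSP with Plurality polymorphisms.
\end{theorem}

\paragraph{The Cost of Equality.}
Write $\Gamma+\EQ$ for the template $\Gamma$ with equality added. Barto and Kozik~\cite{BK16} raised the following question for ordinary CSPs; see also~\cite{DKM18} and~\cite[Question 1.4]{BCGPZ26}.

\begin{question}\label{q:eq}
If $\Gamma$ has loss $f$, does $\Gamma+\EQ$ have loss $O(f)$?
\end{question}

Theorem 6.1 of~\cite{BCGPZ26} applies to all promise templates. It says that, under the UGC, if $\Gamma$ has loss $\beta$ at error $\alpha$, then $\Gamma+\EQ$ has loss $O(\beta)$ at error $\Omega(\alpha^2\beta^4)$. We replace $\alpha^2\beta^4$ by its square root $\alpha\beta^2$ and remove the UGC. Define
\[
 f^\sharp(\eps):=\inf_{\eps\le\alpha\le1}\Bigl(f(\alpha)+\sqrt{\eps/\alpha}\Bigr).
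\]
If $f(\alpha)\ge\alpha$ for all $\alpha$, then $f^\sharp(\eps)\le 2f(\eps^{1/3})$. If $f(\eps)=\Theta(\eps^a)$, then $f^\sharp(\eps)=\Theta(\eps^{a/(1+2a)})$.

\begin{theorem}[Adding equality, informal]\label{thm:eq-intro}
If $\PCSP(\Gamma)$ has loss $f$, then $\PCSP(\Gamma+\EQ)$ has loss $O(f^\sharp)$. So does every PCSP that has a gadget reduction to $\PCSP(\Gamma)$.
\end{theorem}

This is tight for every nonzero loss function that arises from a template with equality.

\begin{theorem}[Optimality, informal]\label{thm:opt-intro}
Assume the UGC. Let $\Gamma$ be a template that contains $\EQ$ and has optimal loss $f\not\equiv0$. There is a promise template $\hG$ with optimal loss $\Theta(f)$ such that $\hG+\EQ$ has optimal loss $\Theta(f^\sharp)$. In particular, adding equality can turn loss $\Theta(\eps)$ into loss $\Theta(\eps^{1/3})$.
\end{theorem}

Thus Question~\ref{q:eq} has a negative answer for promise templates, and $1/3$ is the correct exponent. For ordinary CSPs, Theorem~\ref{thm:eq-intro} improves the known bound, but we do not settle the question.

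\subsection{Technical Overview}

\paragraph{The two rounding algorithms.}
For $\AT$, as in~\cite{BGS25}, a random scale decides which variables are rounded by their bias and which by a hyperplane. Random scales are also used for bounded-width CSPs~\cite{BK16,Bra22}. We do not require the scale to be far from the lengths of the SDP vectors. Instead we bound the failure probability at every scale and integrate. For separable templates we keep the algorithm of~\cite{BCGPZ26}, which extends that of~\cite{CMM09}. We analyze it by an exponential change of measure, avoiding the truncation of Gaussian tails that costs a logarithm.

\paragraph{Eliminating equality.}
We replace each occurrence of a variable in a $\Gamma$-constraint by the endpoint of an independent random walk along the equality constraints. A good assignment stays good, because the walks seldom cross a violated equality. Conversely, averaging any assignment over the walks gives distributions that vary slowly along equalities, and a common threshold rounds them. The walk is a partially absorbing random walk, familiar from semi-supervised learning~\cite{WLSWC12}. The threshold rounding is in the style of~\cite{CKR00}, and a similar step appears in~\cite{BCGPZ26}.

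\paragraph{The lower bound.}
We add to $\Gamma$ an equality constraint that can be switched off by giving different colors to two \emph{guard} variables. Coloring the guards with two random hyperplanes, as in~\cite{KMS98}, shows that this costs only a constant factor. Now suppose that true equalities are available, and take a gap instance for $\Gamma$ with SDP error $\alpha$ and integral error $\beta$. We hide all of its SDP error behind a \emph{constant} number of guard pairs, whose vectors have length $O(\sqrt\alpha)$. We then join each pair by a path of $N$ equalities along a half circle, as in the odd-cycle gap for \textsc{Max-Cut}. The SDP pays $O(\alpha/N^2)$, while every assignment pays $\Omega(\min(\beta,1/N))$. Taking $N\approx1/\beta$ gives $\alpha\beta^2$.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:at}, \ref{sec:sep}, \ref{sec:eq}, and~\ref{sec:gap} prove Theorems~\ref{thm:at-intro}, \ref{thm:sep-intro}, \ref{thm:eq-intro}, and~\ref{thm:opt-intro}, respectively. Section~\ref{sec:concl} lists open questions.

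\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Promise CSPs}

A \emph{template} $\Gamma$ on finite domains $A,B$ is a finite nonempty list of pairs $(P,Q)$ with $\emptyset\ne P\subseteq A^r$ and $Q\subseteq B^r$, such that one map $A\to B$ sends every $P$ into its $Q$.\footnote{Constraints with $P=\emptyset$ have total weight at most the error of the instance and can be discarded.} We write $k$ for the largest arity $r$, and $\EQ$ for the pair of equality relations on $A$ and $B$. A map $F:A^n\to B$ is a \emph{polymorphism} if, for each pair $(P,Q)$, applying $F$ coordinatewise to $n$ tuples of $P$ gives a tuple of $Q$. The set of polymorphisms is $\Pol(\Gamma)$.

An \emph{instance} has a finite set $X$ of variables and constraints $C=(x_1,\dots,x_r;P,Q)$, in which variables may repeat. The constraints have weights $w_C\ge0$ of total at most $1$. Requiring total exactly $1$ is equivalent, since we may add a satisfiable constraint on fresh variables. The \emph{strong error} of a map $X\to A$ is the weight of the constraints it sends outside $P$. The \emph{weak error} of a map $X\to B$ is the weight of those it sends outside $Q$. The strong and weak errors of an instance are the respective minima.

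We say that $\PCSP(\Gamma)$ is \emph{$(\alpha,\beta)$-robust} if a polynomial-time, possibly randomized, algorithm finds an assignment of expected weak error at most $\beta$ in every instance of strong error at most $\alpha$. It has \emph{loss $f$} if it is $(\eps,f(\eps))$-robust for every $\eps>0$. Numbers given to algorithms are rational. Implicit constants may depend on the templates.

\subsection{Basic SDP}

A solution of the basic SDP consists of a unit vector $\bv_0$, pairwise orthogonal vectors $(\bv_{x,a})_{a\in A}$ with sum $\bv_0$ for each variable $x$, and a distribution $\mu_C$ on $A^r$ for each constraint $C$, such that
\[
 \ip{\bv_{x_i,b}}{\bv_{x_j,b'}}=\Pr_{a\sim\mu_C}[a_i=b,\ a_j=b']
 \qquad(i,j\in[r],\ b,b'\in A).
\]
The \emph{marginal} of $x$ is the distribution $p_x(a)=\|\bv_{x,a}\|^2=\ip{\bv_{x,a}}{\bv_0}$. We put $\gamma_C=1-\mu_C(P)$ and call $\sum_Cw_C\gamma_C$ the \emph{SDP error}. If the strong error is at most $\eps$, a solution of SDP error at most $2\eps$ can be found in polynomial time; see~\cite[Section 2.2]{BCGPZ26}.

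Let $\gap_\Gamma(\eps)$ be the supremum of the weak error over instances that have a solution of SDP error at most $\eps$. This function is nondecreasing, and scaling all weights shows that
\begin{equation}\label{eq:scale}
 \gap_\Gamma(t\eps)\ge t\cdot\gap_\Gamma(\eps)\qquad(0<t\le1).
\end{equation}
In particular, it is continuous on $(0,\infty)$.

We use Raghavendra's theorem only to translate the unconditional results of Section~\ref{sec:gap} into statements about complexity. It was proved for CSPs in~\cite{Rag08,RS09}. That it applies to promise templates is observed in~\cite{BGS25} and used in~\cite{BCGPZ26}.

\begin{theorem}[Raghavendra]\label{thm:rag}
For every template $\Gamma$ and all $\eps,\theta>0$:
\begin{enumerate}
\item[(a)] $\PCSP(\Gamma)$ is $(\eps,\gap_\Gamma(\eps+\theta)+\theta)$-robust;
\item[(b)] under the UGC, it is NP-hard to find an assignment of weak error less than $\gap_\Gamma(\eps)-\theta$ in an instance of strong error at most $\eps+\theta$.
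\end{enumerate}
\end{theorem}

\subsection{An Analytical Fact}

Throughout, $\bg$ is a standard Gaussian vector and $\sgn(0)=1$.

\begin{proposition}\label{prop:hyp}
If $\bu\ne0$, then $\Pr[\ip\bu\bg\ip\bv\bg\le0]\le\|\bu-\bv\|/\|\bu\|$.
\end{proposition}
\begin{proof}
We may assume that the right side is less than $1$. Then $\bv\ne0$, the angle $\theta$ between $\bu$ and $\bv$ is acute, and $\sin\theta\le\|\bu-\bv\|/\|\bu\|$. The probability is $\theta/\pi\le\sin\theta$.
\end{proof}

\section{Optimal Rounding for the AT Polymorphism}\label{sec:at}

In this section $A=B=\{-1,1\}$, and $\AT_n(x)=\sgn(x_1-x_2+\dots+x_n)$ for odd $n$.

\begin{theorem}\label{thm:at}
If $\AT_n\in\Pol(\Gamma)$ for all odd $n$, then $\PCSP(\Gamma)$ has loss $O(k^{5/2}/\log(1/\eps))$, with an absolute implicit constant.
\end{theorem}

Since $\AT_n$ is odd and idempotent, it also preserves the relations obtained by negating coordinates or fixing them to constants. The theorem therefore covers instances with negations and constants.

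\subsection{The Algorithm}

\begin{itemize}
\item Find a solution of SDP error at most $2\eps$. For each variable $x$, put $\bv_x=\bv_{x,1}-\bv_{x,-1}$, $b_x=\ip{\bv_x}{\bv_0}$, and $s_x=\|\bv_x-b_x\bv_0\|=\sqrt{1-b_x^2}$.
\item Choose $\delta\in(\eps^{1/4},1)$ with $\ln\delta$ uniformly distributed. Independently, sample $\bg$ and put $G_x=\ip{\bv_x-b_x\bv_0}{\bg}$.
\item Assign $\sgn(b_x)$ to $x$ if $s_x\le\delta$, and $\sgn(G_x)$ otherwise.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:at}}

Fix a constraint with relations $(P,Q)$, local distribution $\mu$, and error $\gamma$. Index its variables by their positions $i\in[r]$.

\begin{lemma}\label{lem:sign}
Let $p\in P$ and $I\subseteq[r]$. Let $P'$ be the set of tuples of $P$ that agree with $p$ on $I$, and let $V$ be the linear span of their differences. If $d\in V$ and $d_i\ne0$ for all $i\notin I$, then $Q$ contains the tuple with entries $p_i$ for $i\in I$ and $\sgn(d_i)$ for $i\notin I$.
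\end{lemma}
\begin{proof}
Write $d$ as a nonnegative combination of differences. We can perturb the coefficients to rationals and clear denominators without changing the signs of the coordinates outside $I$. So assume $d=\sum_{j=1}^n(a^j-c^j)$ with $a^j,c^j\in P'$. Then $d_i=0$ on $I$, and $d_i$ is a nonzero even integer elsewhere. The tuple in question is thus $\sgn(p+d)=\AT_{2n+1}(p,c^1,a^1,\dots,c^n,a^n)\in Q$.
\end{proof}

\begin{lemma}\label{lem:scale}
For fixed $\delta$, the constraint is violated with probability at most
\[
 \frac{2k^{3/2}}{\delta}\Bigl(\sqrt\gamma+\sum_{i:\,s_i\le\delta}s_i\Bigr).
\]
\end{lemma}
\begin{proof}
Let $I=\{i:s_i\le\delta\}$, let $\eta=\sqrt\gamma+\sum_{i\in I}s_i$, and let $P'=\{a\in P:a_i=\sgn(b_i)\text{ for all }i\in I\}$. We have $\Pr_\mu[a_i\ne\sgn(b_i)]=(1-|b_i|)/2\le s_i^2$, so
\[
 1-\mu(P')\le\gamma+\sum_{i\in I}s_i^2\le\eta^2 .
\]
If $P'$ is empty, then $\eta\ge1$ and the bound is trivial. Otherwise fix $p\in P'$, take $V$ as in Lemma~\ref{lem:sign}, and let $\Pi$ be the orthogonal projection of $\R^r$ onto $V^\perp$.

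The centered Gaussian vector $G=(G_1,\dots,G_r)$ has the same covariance matrix as $a\sim\mu$. Since $\Pi(a-p)=0$ for $a\in P'$,
\[
 \E\|\Pi G\|^2=\E_\mu\|\Pi a-\E_\mu\Pi a\|^2\le\E_\mu\|\Pi(a-p)\|^2\le4k\eta^2 .
\]
Put $d=G-\Pi G\in V$. For $i\notin I$, both $G_i$ and $d_i$ are linear functions of $\bg$, with $\E G_i^2>\delta^2$ and $\E(G_i-d_i)^2\le4k\eta^2$. Proposition~\ref{prop:hyp} gives $\Pr[G_id_i\le0]\le2\sqrt k\,\eta/\delta$. If $G_id_i>0$ for all $i\notin I$, the output lies in $Q$ by Lemma~\ref{lem:sign}. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:at}]
The density of $\delta$ is $4/(\delta\ln(1/\eps))$. Hence, for every $s>0$,
\[
 \E_\delta\Bigl[\frac s\delta\,\one[s\le\delta]\Bigr]\le\frac4{\ln(1/\eps)}\int_s^\infty\frac{s}{\delta^2}\,d\delta=\frac4{\ln(1/\eps)}.
\]
Also $\delta\ge\eps^{1/4}$, and $\sum_Cw_C\sqrt{\gamma_C}\le\sqrt{2\eps}$ by Cauchy--Schwarz. By Lemma~\ref{lem:scale}, the expected weak error is at most $2k^{3/2}\bigl(\sqrt2\,\eps^{1/4}+4k/\ln(1/\eps)\bigr)$.
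\end{proof}

\section{Optimal Rounding for Separable PCSPs}\label{sec:sep}

In this section $A=B$ and $|A|\ge2$. The following notions are from~\cite[Definitions 5.1 and 5.2]{BCGPZ26}. We omit their requirement that the rows of $W$ sum to zero, which we do not need.

\begin{definition}
For $\kappa>0$, a map $\rho:\R^A\to A$ is \emph{$\kappa$-conservative} if $c_{\rho(c)}\ge\kappa\sum_ac_a$ for all $c\in\R^A$. A template is \emph{$\rho$-separable} if, for each $r$-ary pair $(P,Q)$ and each $b\in A^r\setminus Q$, there is a matrix $W\in\R^{r\times A}$, with rows $W_i$ satisfying $\sum_i\|W_i\|_1=1$, such that
\begin{enumerate}
\item[(i)] $\sum_iW_{i,a_i}\ge0$ for all $a\in P$;
\item[(ii)] $\sum_i\ip{W_i}{c^i}\le0$ whenever $c^1,\dots,c^r\in\R^A$ satisfy $\rho(c^i)=b_i$ for all $i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sep}
If $\Gamma$ is $\rho$-separable for a $\kappa$-conservative map $\rho$, then $\PCSP(\Gamma)$ has loss $O_{\kappa,k,|A|}(\sqrt\eps)$.
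\end{theorem}

The algorithm finds a solution of SDP error at most $2\eps$, samples $\bz=\bg+\bv_0/\sqrt\eps$, and assigns $\rho\bigl((\ip{\bv_{x,a}}\bz)_{a\in A}\bigr)$ to $x$. As in~\cite{BCGPZ26}, it is given access to $\rho$. The new ingredient is the following estimate.

\begin{lemma}\label{lem:tilt}
Suppose that $\gamma\ge0$, $\|\bu\|^2\le\ip\bu{\bv_0}+2\gamma$, and $\by\ne0$. Then
\[
 \Pr\bigl[\ip\bu\bz\le\ip\by\bz\le0\bigr]\le\frac{3(\eps+\gamma)}{\|\by\|\sqrt\eps}.
\]
\end{lemma}
\begin{proof}
Write $U=\ip\bu\bz$, $Y=\ip\by\bz$, and $\theta=\sqrt\eps/(\eps+\gamma)$. Since $\theta\le1/\sqrt\eps$,
\[
 \ln\E e^{-\theta U}=\frac{\theta^2\|\bu\|^2}2-\frac{\theta\ip\bu{\bv_0}}{\sqrt\eps}
 \le\frac\theta{\sqrt\eps}\bigl(\|\bu\|^2-\ip\bu{\bv_0}\bigr)\le2 .
\]
Let $\widetilde\E$ denote expectation after reweighting by $e^{-\theta U}/\E e^{-\theta U}$. This reweighting only shifts the mean of $\bg$. So $Y$ is still Gaussian with variance $\|\by\|^2$, and its density is at most $1/(\sqrt{2\pi}\|\by\|)$. Therefore
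\[
 \Pr[U\le Y\le0]\le\E\bigl[e^{\theta(Y-U)}\one[Y\le0]\bigr]
 \le e^2\,\widetilde\E\bigl[e^{\theta Y}\one[Y\le0]\bigr]
 \le\frac{e^2}{\sqrt{2\pi}\,\|\by\|\,\theta},
\]
and $e^2/\sqrt{2\pi}<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix a constraint with local distribution $\mu$ and error $\gamma$, a tuple $b\notin Q$, and the corresponding matrix $W$. We show that the output equals $b$ with probability $O((\eps+\gamma)/\sqrt\eps)$. Summing over tuples and constraints then proves the theorem. The setup follows~\cite{BCGPZ26}.

Let $e_a$ denote the standard basis vectors of $\R^A$. Conservativity gives $\kappa\le1$ and $\rho(\lambda e_a)=a$ for $\lambda>0$. In (ii), take $c^j=\lambda e_{b_j}$ for $j\ne i$ and let $\lambda\to0$. For every $i$ this gives
\begin{equation}\label{eq:row}
 \rho(c)=b_i\quad\Longrightarrow\quad\ip{W_i}c\le0 .
\end{equation}
Now fix $i$ with $\|W_i\|_1\ge1/k$. Put $\eta=\kappa/(2|A|)$ and $c=e_{b_i}+\eta\sgn(W_i)$. The entries of $c$ sum to at least $1/2$, and all entries except $c_{b_i}$ are less than $\kappa/2$. Hence $\rho(c)=b_i$, and~\eqref{eq:row} yields $W_{i,b_i}\le-\eta\|W_i\|_1\le-\eta/k$.

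\smallskip\noindent\emph{Case 1: $\|\bv_{i,b_i}\|^2\le\kappa/2$.}
By conservativity, the output $b$ requires $\ip{\bv_{i,b_i}-\kappa\bv_0}\bz\ge0$. This random variable has mean at most $-\kappa/(2\sqrt\eps)$ and variance $\E_\mu(\one[a_i=b_i]-\kappa)^2\le1$. By Chebyshev's inequality, the probability is at most $4\eps/\kappa^2$.

\smallskip\noindent\emph{Case 2: $\|\bv_{i,b_i}\|^2>\kappa/2$.}
Put $\by_j=\sum_aW_{j,a}\bv_{j,a}$ and $\bu=\sum_j\by_j$. By orthogonality, $\|\by_i\|\ge(\eta/k)\sqrt{\kappa/2}$. The function $S(a)=\sum_jW_{j,a_j}$ takes values in $[-1,1]$ and is nonnegative on $P$. Thus
\[
 \|\bu\|^2-\ip\bu{\bv_0}=\E_\mu[S^2-S]\le2\gamma .
\]
If the output is $b$, then~\eqref{eq:row} gives $\ip{\by_j}\bz\le0$ for all $j$, and so $\ip\bu\bz\le\ip{\by_i}\bz\le0$. Lemma~\ref{lem:tilt} gives the required bound.
\end{proof}

A \emph{Plurality} operation returns its most frequent argument whenever that argument is unique.

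\begin{corollary}
If $\Pol(\Gamma)$ contains Plurality operations of infinitely many arities, then $\PCSP(\Gamma)$ has loss $O(\sqrt\eps)$.
\end{corollary}
\begin{proof}
We recall the separation argument of~\cite[Proposition 5.6]{BCGPZ26}. Let $\rho$ select a largest coordinate, so that $\rho$ is $1/|A|$-conservative. Given $(P,Q)$ and $b\notin Q$, let $K$ be the convex hull of the matrices $(\one[a_i=c])_{i,c}$ for $a\in P$. Let $L$ be the open convex cone of matrices whose $i$th row has its unique maximum at $b_i$, for all $i$.

If $K$ met $L$, then for all large $n$ an average of $n$ of these matrices would lie in $L$, and a Plurality polymorphism would give $b\in Q$. So some $W\ne0$ satisfies $\sup_L\ip W\cdot\le\inf_K\ip W\cdot$. The supremum is $0$ because $L$ is a cone. After normalizing $W$, this gives (i), and (ii) follows by passing to the closure of $L$.
\end{proof}

\section{Eliminating Equality by Random Walks}\label{sec:eq}

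\begin{theorem}\label{thm:eq}
Let $0<\eps\le\alpha$. If $\PCSP(\Gamma)$ is $(\alpha,\beta)$-robust, then $\PCSP(\Gamma+\EQ)$ is $(\eps,\beta')$-robust, where
\[
 \beta'=(2|B|)^k\beta+\sqrt{8k|B|^3\,\eps/\alpha}.
\]
In particular, it is $(\alpha\beta^2,O(\beta))$-robust. The reduction is deterministic and calls the given algorithm once.
\end{theorem}

Optimizing over $\alpha$ gives the first assertion of Theorem~\ref{thm:eq-intro}. The second is the following corollary.

\begin{corollary}\label{cor:gadget}
If $\PCSP(\Gamma)$ has loss $f$ and there is a minion homomorphism $\Pol(\Gamma)\to\Pol(\Gamma')$, then $\PCSP(\Gamma')$ has loss $O(f^\sharp)$.
\end{corollary}
\begin{proof}
Let $A',B'$ be the domains of $\Gamma'$. By~\cite[Theorem 4.12]{BBKO21}, $\Gamma'$ is a homomorphic relaxation of a pp-power of $\Gamma$. This means that there are maps $\phi:A'\to A^n$ and $\psi:B^n\to B'$ and, for each $(P',Q')\in\Gamma'$, an existentially quantified conjunction of $(\Gamma+\EQ)$-constraints with two properties. The $\phi$-image of each tuple of $P'$ satisfies it strongly, and $\psi$ sends each tuple that satisfies it weakly into $Q'$.

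By repeating conjuncts or adding trivial ones, assume that each conjunction has exactly $M$ of them. Replace each variable by $n$ variables. Replace each constraint $C$ by its conjuncts, each of weight $w_C/M$, using fresh quantified variables. The strong error does not increase. An assignment of weak error $\beta$ for the new instance gives, through $\psi$, one of weak error at most $M\beta$ for the old. Now apply Theorem~\ref{thm:eq}.
\end{proof}

\subsection{The Smoothing Kernel}

Fix an instance of $\PCSP(\Gamma+\EQ)$. View its equality constraints as the edges of a weighted graph on $X$. Let $L$ be the Laplacian, so that $u^\top Lu=\sum_{xy}w_{xy}(u_x-u_y)^2$. Let $D$ be the diagonal matrix with entries
\[
 d_x=\sum_{C}w_C\cdot(\text{number of occurrences of $x$ in $C$}),
\]
where $C$ ranges over the $\Gamma$-constraints. Thus $\sum_xd_x\le k$.

A connected component on which $d$ vanishes can be given a constant value at no cost, so we remove all such components. Then $D+\lambda L$ is positive definite for $\lambda>0$, and we define
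\[
 K=(D+\lambda L)^{-1}D .
\]
Although we do not need this description, row $K_x$ is the law of the endpoint of a walk started at $x$ that crosses each incident edge at $\lambda$ times its weight and stops at a vertex $y$ at rate $d_y$.

\begin{lemma}\label{lem:kernel}
Each row $K_x$ is a probability distribution. Moreover, let $\sigma$ be any map from $X$ to a finite set, and let $\pi_x$ be the law of $\sigma(y)$ for $y\sim K_x$. Then
\begin{align}
 \sum_xd_x\Pr_{y\sim K_x}[\sigma(y)\ne\sigma(x)]&\le2\lambda\sum_{xy}w_{xy}\one[\sigma(x)\ne\sigma(y)],\label{eq:move}\\
 \sum_{xy}w_{xy}\|\pi_x-\pi_y\|_2^2&\le k/\lambda.\label{eq:smooth}
\end{align}
\end{lemma}
\begin{proof}
For $h\in\R^X$, the vector $Kh$ is the unique minimizer of
\[
 \Phi_h(u)=(u-h)^\top D(u-h)+\lambda u^\top Lu,
\]
and the minimum value is $h^\top D(h-Kh)$. If $h\ge0$, then $\Phi_h(|u|)\le\Phi_h(u)$ for all $u$, so $Kh\ge0$. Also $K\one=\one$, since $L\one=0$. Hence $K$ is stochastic.

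Let $h_a$ be the indicator vector of $\sigma^{-1}(a)$, so that $\pi_x(a)=(Kh_a)_x$. Comparing the minimizer with $u=h_a$ gives
\[
 h_a^\top D(h_a-Kh_a)\le\lambda h_a^\top Lh_a .
\]
The sum of these inequalities over $a$ is~\eqref{eq:move}. Comparing with $u=0$ gives
\[
 \lambda(Kh_a)^\top L(Kh_a)\le\Phi_{h_a}(Kh_a)\le h_a^\top Dh_a .
\]
Summing over $a$ and using $\sum_xd_x\le k$ gives~\eqref{eq:smooth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eq}}

Take $\lambda=\alpha/(2\eps)\ge1/2$. We build an instance of $\PCSP(\Gamma)$ on the same variables. For each $\Gamma$-constraint $C=(x_1,\dots,x_r;P,Q)$ and each $(y_1,\dots,y_r)\in X^r$, include the constraint $(y_1,\dots,y_r;P,Q)$ with weight $w_C\prod_iK_{x_i,y_i}$. This takes polynomial time, and the total weight is at most $1$.

\paragraph{Completeness.}
Let $\sigma:X\to A$ violate weight $\eps_1$ of the original $\Gamma$-constraints and weight $\eps_2$ of the equalities, where $\eps_1+\eps_2\le\eps$. A new constraint is violated only if its parent is violated or $\sigma(y_i)\ne\sigma(x_i)$ for some $i$. By~\eqref{eq:move}, the new instance has strong error at most $\eps_1+2\lambda\eps_2\le2\lambda\eps=\alpha$.

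\paragraph{Rounding.}
Run the given algorithm on the new instance. It returns $\tau:X\to B$ of some weak error $\beta_0$, with $\E\beta_0\le\beta$. Let $\pi_x$ be the law of $\tau(y)$ for $y\sim K_x$. By the choice of weights,
\begin{equation}\label{eq:product}
 \beta_0=\sum_Cw_C\sum_{b\notin Q}\prod_{i=1}^r\pi_{x_i}(b_i).
\end{equation}
Order $B$ arbitrarily. For $t\in[1/(2|B|),1/|B|]$, let $\tau_t(x)$ be the first $b$ with $\pi_x(b)\ge t$; such a $b$ exists. If $\tau_t$ violates a $\Gamma$-constraint, then the inner sum in~\eqref{eq:product} for that constraint is at least $(2|B|)^{-k}$. Hence, for every $t$, the violated $\Gamma$-constraints have weight at most $(2|B|)^k\beta_0$.

We can have $\tau_t(x)\ne\tau_t(y)$ only if $t$ lies between $\pi_x(b)$ and $\pi_y(b)$ for some $b$. For uniform $t$, this has probability at most $2|B|\,\|\pi_x-\pi_y\|_1$. By Cauchy--Schwarz and~\eqref{eq:smooth}, the expected weight of violated equalities is at most
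\[
 2|B|^{3/2}\sum_{xy}w_{xy}\|\pi_x-\pi_y\|_2\le2|B|^{3/2}\sqrt{k/\lambda}=\sqrt{8k|B|^3\eps/\alpha}.
\]
There are at most $|X||B|+1$ distinct assignments $\tau_t$, and we output the best one.\qed

\section{Integrality Gap for Equality}\label{sec:gap}

Let $\Gamma$ be a template on $A,B$ that contains $\EQ$. We define a template $\hG$ on the domains
\[
 \widehat A=A\times\{0,1,-1\},\qquad \widehat B=B\times\{-1,1\}^2 .
\]
Write $x^{(1)}$ and $x^{(2)}$ for the two coordinates of an element. The template $\hG$ contains every pair of $\Gamma$, applied to first coordinates. It has one more pair $(P^*,Q^*)$, the \emph{guarded equality} on variables $(x,y,z,\bar z)$:
\begin{align*}
 P^*:&\quad \bar z^{(2)}=-z^{(2)}\ \text{ and }\ \bigl(x^{(1)}=y^{(1)}\text{ or }z^{(2)}\ne0\bigr),\\
 Q^*:&\quad x^{(1)}=y^{(1)}\ \text{ or }\ z^{(2)}\ne\bar z^{(2)}.
\end{align*}
This is a valid template: use the given map $A\to B$ on first coordinates and any injection on second coordinates. Note that $\hG$ contains equality of first coordinates, but not equality of whole elements.

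\begin{theorem}\label{thm:gap}
Let $f=\gap_\Gamma$. There is a constant $c_\Gamma>0$ such that:
\begin{enumerate}
\item[(a)] $f(\eps)\le\gap_{\hG}(\eps)\le5f(\eps)$ for all $\eps>0$;
\item[(b)] $\gap_{\hG+\EQ}(\eps)\ge c_\Gamma\min\bigl(f(\alpha),\sqrt{\eps/\alpha}\bigr)$ for all $0<\eps\le\alpha\le1$.
\end{enumerate}
\end{theorem}

\subsection{Rounding without Equality}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
The first inequality holds because every $\Gamma$-instance can be read as a $\hG$-instance. For the second, take a $\hG$-instance and a solution of SDP error at most $\eps$. For each variable $z$, put $\bu_z=\sum_{(a,s)\in\widehat A}s\,\bv_{z,(a,s)}$. Using independent Gaussian vectors $\bg_1,\bg_2$, set
\[
 z^{(2)}=\bigl(\sgn\ip{\bu_z}{\bg_1},\ \sgn\ip{\bu_z}{\bg_2}\bigr).
\]
A guarded equality whose guards get different second coordinates is now weakly satisfied. Replace every other guarded equality by $x^{(1)}=y^{(1)}$. What remains is a $\Gamma$-instance on the first coordinates. It inherits an SDP solution, with vectors $\sum_s\bv_{x,(a,s)}$.

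Consider a guarded equality with local distribution $\mu$ and error $\gamma$, and let $q=\|\bu_z\|^2=\Pr_\mu[z^{(2)}\ne0]$. If the constraint remains, its inherited error is at most $q+\gamma$. Also
\[
 \|\bu_z+\bu_{\bar z}\|^2=\E_\mu\bigl(z^{(2)}+\bar z^{(2)}\bigr)^2\le4\gamma .
\]
If $q>0$, apply Proposition~\ref{prop:hyp} to $\bu_z$ and $-\bu_{\bar z}$, once for each Gaussian vector. The constraint remains with probability at most $4\gamma/q$. Whether or not $q>0$, its expected contribution to the inherited error is therefore at most $5\gamma$ per unit weight.

So for some outcome the remaining instance has SDP error at most $5\eps$. Its weak error is then at most $f(5\eps)\le5f(\eps)$, by~\eqref{eq:scale}.
\end{proof}

\subsection{The Gap Instance}

We now prove Theorem~\ref{thm:gap}(b). Put $m=|A|$ and $\alpha_0=1/(3m^4)$, and fix $a_0\in A$. It suffices to treat $\alpha\le\alpha_0$. The general case follows by applying this one to $(\alpha_0\eps,\alpha_0\alpha)$ and using monotonicity and~\eqref{eq:scale}.

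Start with any $\Gamma$-instance that has a solution of SDP error at most $\alpha$, and let $\beta$ be its weak error. We transform it in three steps. We normalize the total weight at the end.

\paragraph{Step 1: spreading the error along paths.}
For each constraint $C=(x_1,\dots,x_r;P,Q)$, fix a tuple $a^C\in P$ and put $\ell=\ell_C=\lfloor\gamma_C/\alpha\rfloor+1$. For each position $i$, create a path
\[
 x_i=x_{C,i,0},\ x_{C,i,1},\ \dots,\ x_{C,i,\ell+1},
\]
in which all variables but the first are new and every edge has weight $w_C$. Call its last variable a \emph{terminal}. Move $C$ onto its $r$ terminals. Since $\sum_Cw_C\ell_C\le2$, the constraints and edges have total weight at most $1+3k$.

To define vectors, sample $a\sim\mu_C$ and an independent uniform $J\in[\ell]$. For $0\le j\le\ell+1$, let $a^j=a^C$ if $a\notin P$ and $J\le j$, and let $a^j=a$ otherwise. Then
\[
 a^0=a,\qquad a^\ell=a^{\ell+1}\in P,\qquad \Pr[a^{j-1}\ne a^j]\le\gamma_C/\ell\le\alpha .
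\]
In the $L^2$ space of this experiment, the indicators $\one[a_i=b]$ have the same inner products as the vectors $\bv_{x_i,b}$. After adding new dimensions, this correspondence extends to a linear isometric embedding of the whole $L^2$ space, which sends $1$ to $\bv_0$. Give $x_{C,i,j}$ the images of the indicators $\one[a^j_i=b]$.

The moved constraints now have error zero. For each edge $xy$, the numbers $\ip{\bv_{x,a}}{\bv_{y,a'}}$ form a distribution on $A^2$ with mass at most $\alpha$ off the diagonal. In particular, $\|p_x-p_y\|_\infty\le\alpha$. The two ends of an edge at a terminal have identical vectors.

\paragraph{Step 2: aligning the errors.}
We use shifted grids. For $c\in[m]$ and a distribution $p$ on $A$, define $R_c(p)\in\R^A$ as follows. Round each coordinate $a\ne a_0$ down to the grid $(c+m\mathbb Z)\alpha$, and choose coordinate $a_0$ so that the sum is $1$. Then
\begin{equation}\label{eq:grid}
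 \|R_c(p)-p\|_\infty\le m^2\alpha .
\end{equation}
If $\|p-p'\|_\infty\le\alpha$, then $R_c(p)=R_c(p')$ for some $c$. Indeed, a half-open interval of length at most $\alpha$ contains at most one multiple of $\alpha$, so each of the $m-1$ rounded coordinates rules out at most one $c$.

Put $\tau=m^3\alpha$ and $\omega=3m\tau\le1$. By~\eqref{eq:grid},
\[
 \nu_{x,c}(a):=\frac1m+\frac{1-\omega}\tau\bigl(R_c(p_x)(a)-p_x(a)\bigr)
\]
is a probability distribution on $A$.

We next mix the SDP solution with auxiliary ones, a device also used in~\cite{RS09,BCGPZ26}. Any random assignment defines SDP vectors, namely its indicators in $L^2$. Let $\tv_0$ and $\tv_{x,a}$ be the orthogonal direct sums of the following components, each scaled by the square root of its weight.
\begin{itemize}
\item Component $0$ has weight $1-\omega$ and consists of the vectors from Step 1.
\item Component $c\in[m]$ has weight $\tau$. Each nonterminal $x$ is drawn independently from $\nu_{x,c}$.
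\item Component $\star$ has weight $2m\tau$. All nonterminals take one common uniformly random value.
\end{itemize}
In every component except $0$, the terminals of $C$ take the values $a^C$. The weights sum to $1$, and the moved constraints still have error zero.

For $c\in\{0,\dots,m\}$, let $\bt_c$ be the projection of $\tv_0$ onto the components in the set $\{0,c\}$. Put $\bs_c=\tv_0-\bt_c$ and $q_c=\|\bs_c\|^2$. Then $\bs_c\perp\bt_c$ and $q_c\le\omega$.

\begin{claim}\label{claim:align}
Let $xy$ be an edge, and let $M(a,a')=\ip{\tv_{x,a}}{\tv_{y,a'}}$. Then $M$ is a probability distribution, and there is $c\in\{0,\dots,m\}$ such that, for all $a\in A$,
\[
 n(a):=\ip{\tv_{x,a}}{\bt_c}=\ip{\tv_{y,a}}{\bt_c}\qquad\text{and}\qquad0\le n(a)\le M(a,a).
\]
\end{claim}
\begin{proof}
The matrix $M$ is a mixture of distributions. If the edge ends at a terminal, take $c=0$. Both inner products equal $(1-\omega)p_x(a)$, which is the contribution of component $0$ to $M(a,a)$.

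Otherwise choose $c\in[m]$ with $R_c(p_x)=R_c(p_y)$. Then
\[
 \ip{\tv_{x,a}}{\bt_c}=(1-\omega)p_x(a)+\tau\nu_{x,c}(a)=(1-\omega)R_c(p_x)(a)+\tau/m,
\]
which is nonnegative and is the same for $y$. Components $0$ and $\star$, together with $\tau\ge\alpha$, give
\[
 M(a,a)\ge(1-\omega)(p_x(a)-\alpha)+2\tau\ge(1-\omega)p_x(a)+\tau\ge n(a).\qedhere
\]
\end{proof}

\paragraph{Step 3: adding the guards.}
Put $N=\lceil3m^2\sqrt{\alpha/\eps}\,\rceil$. For each $c\in\{0,\dots,m\}$, create variables $z_{c,0},\dots,z_{c,N}$, and join consecutive ones by $\EQ$ constraints of weight $1/N$. Replace each edge $xy$ from Step 1 by the guarded equality on $(x,y,z_{c,0},z_{c,N})$, with the same weight, where $c$ is given by Claim~\ref{claim:align}. The total weight is at most $Z=3k+m+2$. Dividing all weights by $Z$ gives our instance of $\PCSP(\hG+\EQ)$.

\subsection{Completeness and Soundness}

\begin{lemma}\label{lem:complete}
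The instance has a solution of SDP error at most $\eps$.
\end{lemma}
\begin{proof}
A variable $x$ from Step 1 gets the vector $\tv_{x,a}$ for the value $(a,0)$. Take orthonormal vectors $\mathbf e_1,\mathbf e_2$ in two new dimensions, and put
\[
 \bu_{c,j}=\sqrt{q_c}\,\bigl(\cos(\pi j/N)\,\mathbf e_1+\sin(\pi j/N)\,\mathbf e_2\bigr).
\]
The variable $z_{c,j}$ gets $\bt_c$ for the value $(a_0,0)$ and $(\bs_c\pm\bu_{c,j})/2$ for the values $(a_0,\pm1)$. These three vectors are orthogonal and sum to $\tv_0$. All other values get the zero vector. The moved constraints have error zero by Step 2. Below we omit the constant coordinate of each variable.

For a guarded equality, take $M$ and $n$ from Claim~\ref{claim:align} and use the following distribution of $(x,y,z,\bar z)$:
\begin{align*}
 (a,a,0,0)&\quad\text{with probability }n(a),\\
 (a,a',s,-s)&\quad\text{with probability }\tfrac12\bigl(M(a,a')-\one[a=a']\,n(a)\bigr),\qquad s=\pm1 .
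\end{align*}
By the claim, this is a probability distribution, and it is supported on $P^*$. The pair $(x,y)$ has law $M$, as required. Next,
\[
 \Pr[x=a,z=0]=\ip{\tv_{x,a}}{\bt_c},\qquad
 \Pr[x=a,z=s]=\tfrac12\ip{\tv_{x,a}}{\bs_c}\quad(s=\pm1).
\]
These are the required inner products, because $\bu_{c,0}\perp\tv_{x,a}$. The same holds with $y$ in place of $x$, or $\bar z$ in place of $z$. Finally, $(z,\bar z)$ is $(0,0)$ with probability $\ip{\tv_0}{\bt_c}=1-q_c$, and is each of $(1,-1)$ and $(-1,1)$ with probability $q_c/2$. This matches the vectors because $\bu_{c,N}=-\bu_{c,0}$. So every guarded equality has error zero.

For the equality between $z_{c,j-1}$ and $z_{c,j}$, the inner products define a distribution with mass $1-q_c$ at $(0,0)$ and mass $q_c(1+ss'\cos(\pi/N))/4$ at $(s,s')\in\{\pm1\}^2$. Its error is
\[
 q_c\sin^2\frac{\pi}{2N}\le\frac{3\pi^2m^4\alpha}{4N^2}\le\frac{9m^4\alpha}{N^2}\le\eps .\qedhere
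\]
\end{proof}

\begin{lemma}\label{lem:sound}
The instance has weak error at least $\min(\beta,1/N)/Z$.
\end{lemma}
\begin{proof}
An assignment that violates an $\EQ$ constraint pays $1/(NZ)$. Otherwise $z_{c,0}=z_{c,N}$ for every $c$, so a guarded equality is weakly satisfied only if $x^{(1)}=y^{(1)}$. The first coordinates of the original variables violate original constraints of weight at least $\beta$. For each such constraint $C$, either an edge on one of its paths or the moved copy of $C$ is violated, at a cost of $w_C/Z$.
\end{proof}

Since $N\le4m^2\sqrt{\alpha/\eps}$, the two lemmas give
\[
 \gap_{\hG+\EQ}(\eps)\ge\frac{\min\bigl(\beta,\sqrt{\eps/\alpha}\bigr)}{4m^2Z}.
\]
Letting $\beta$ approach $f(\alpha)$ proves Theorem~\ref{thm:gap}(b).\qed

\subsection{Proof of Theorem~\ref{thm:opt-intro}}

By Theorem~\ref{thm:rag} with small $\theta$, together with~\eqref{eq:scale}, the optimal loss of a template with a nonzero gap function equals that function up to constant factors. So we may take $f=\gap_\Gamma$, and Theorem~\ref{thm:gap}(a) shows that $\hG$ has optimal loss $\Theta(f)$. By Theorem~\ref{thm:eq}, $\hG+\EQ$ has loss $O(f^\sharp)$.

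For the lower bound, note that $f(1)>0$, and let $\eps\le f(1)^2$. By continuity, some $\alpha\in[\eps,1]$ satisfies $f(\alpha)=\sqrt{\eps/\alpha}$. Theorem~\ref{thm:gap}(b) then gives $\gap_{\hG+\EQ}(\eps)\ge c_\Gamma f^\sharp(\eps)/2$. The last sentence of Theorem~\ref{thm:opt-intro} is the following special case.\qed

\begin{corollary}\label{cor:third}
There is a template on domains of sizes $6$ and $8$ that has loss $10\eps$ and whose basic SDP gap is $\Omega(\eps^{1/3})$ once equality is added. Under the UGC, its optimal loss with equality is $\Theta(\eps^{1/3})$.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the minimum cut template on $\{0,1\}$, with constraints $x=0$, $x=1$, and $x=y$. Assigning $\one[p_x(1)>t]$ to $x$, for a common uniform $t\in[0,1]$, violates each constraint $C$ with probability at most $\gamma_C$. So $\gap_\Gamma(\eps)\le\eps$. For $\eps\le1/2$, the constraints $x=0$ and $x=1$, each of weight $\eps$, show that $\gap_\Gamma(\eps)=\eps$.

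Combining this rounding with the one in the proof of Theorem~\ref{thm:gap}(a), applied to a solution of SDP error $2\eps$, gives an algorithm for $\hG$ with loss $10\eps$. Theorems~\ref{thm:eq} and~\ref{thm:gap}(b), with $\alpha=\eps^{1/3}$, and Theorem~\ref{thm:rag}(b) give the remaining assertions.
\end{proof}

\section{Conclusion}\label{sec:concl}

Under the UGC, we have determined up to constant factors the worst-case loss for $\AT$ templates and for separable templates, and the worst-case cost of adding equality to a promise template. Two questions remain.

\begin{itemize}
\item Question~\ref{q:eq} is still open for ordinary CSPs, even for linear loss~\cite{DKM18}. Our example needs the promise: the weak relations in Corollary~\ref{cor:third} express graph $4$-coloring. The example does show that a positive answer must use a property of CSPs that fails for promise templates.
\item Which functions occur as $\gap_\Gamma$? Theorem~\ref{thm:opt-intro} can be iterated, since $\hG+\EQ$ contains equality. Starting from minimum cut, it gives the optimal losses $\eps,\eps^{1/3},\eps^{1/5},\dots$. We do not know a description of all possible exponents.
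\end{itemize}

\begin{thebibliography}{WLSWC12}\small

\bibitem[BBKO21]{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.

\bibitem[BCGP\v{Z}26]{BCGPZ26}
J.~Brakensiek, L.~Ciardo, V.~Guruswami, A.~Potechin, and S.~\v{Z}ivn\'y. New algorithms and hardness results for robust satisfiability of (promise) CSPs. \emph{SODA}, 2026. Full version: arXiv:2602.10368.

\bibitem[BGS25]{BGS25}
J.~Brakensiek, V.~Guruswami, and S.~Sandeep. SDPs and robust satisfiability of promise CSP. \emph{Discrete Analysis} 2025:14.

\bibitem[BK16]{BK16}
L.~Barto and M.~Kozik. Robustly solvable constraint satisfaction problems. \emph{SIAM J. Comput.} 45(4), 2016.

\bibitem[Bra22]{Bra22}
Z.~Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.

\bibitem[CKR00]{CKR00}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. An improved approximation algorithm for multiway cut. \emph{J. Comput. Syst. Sci.} 60(3), 2000.

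\bibitem[CMM09]{CMM09}
M.~Charikar, K.~Makarychev, and Y.~Makarychev. Near-optimal algorithms for maximum constraint satisfaction problems. \emph{ACM Trans. Algorithms} 5(3), 2009.

\bibitem[DK13]{DK13}
V.~Dalmau and A.~Krokhin. Robust satisfiability for CSPs: hardness and algorithmic results. \emph{ACM Trans. Comput. Theory} 5(4), 2013.

\bibitem[DKM18]{DKM18}
V.~Dalmau, A.~Krokhin, and R.~Manokaran. Towards a characterization of constant-factor approximable finite-valued CSPs. \emph{J. Comput. Syst. Sci.} 97, 2018.

\bibitem[KKMO07]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37(1), 2007.

\bibitem[KMS98]{KMS98}
D.~Karger, R.~Motwani, and M.~Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM} 45(2), 1998.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171(1), 2010.

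\bibitem[Ope26]{Ope26}
OpenAI. The Unique Games Theorem. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[PEM26]{PEM26}
N.~Benedetto Proen\c{c}a, K.~I.~Encz, and M.~Mastrolilli. Robust approximation and the arity barrier at width two. arXiv:2609.37417.

\bibitem[Rag08]{Rag08}
P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.

\bibitem[RS09]{RS09}
P.~Raghavendra and D.~Steurer. How to round any CSP. \emph{FOCS}, 2009.

\bibitem[WLSWC12]{WLSWC12}
X.-M.~Wu, Z.~Li, A.~M.-C.~So, J.~Wright, and S.-F.~Chang. Learning with partially absorbing random walks. \emph{NIPS}, 2012.

\bibitem[Zwi98]{Zwi98}
U.~Zwick. Finding almost-satisfying assignments. \emph{STOC}, 1998.

\end{thebibliography}

\end{document}
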